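\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cD{\mathcal{D}}
\newcommand\cY{\mathcal{Y}}
\newcommand\Top{\mathrm{Top}}
\newcommand\id{\mathrm{id}}
\renewcommand\phi{\varphi}

\begin{document}

\title{Counting polynomial basins with a given pictograph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of DeMarco and Pilgrim that the pictograph is invariant under topological conjugacy of basins of infinity, and that its discrete data compute the number of conjugacy classes sharing it. We supplement the pictograph with one angle for each diagram whose labels are not all in the same place. Burnside's lemma, applied to these angles, gives a closed formula in every degree. The count is infinite exactly when there are infinitely many such diagrams.
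\end{abstract}


\maketitle

%%%%%%
\section{Introduction}

This article concerns the dynamics of a complex polynomial $f$ of degree $d\geq 2$ on its basin of infinity
$$X(f)=\{z\in\C : f^n(z)\to\infty\}.$$
We assume throughout that $X(f)$ contains a critical point, and all conjugacies are understood to preserve orientation. DeMarco and Pilgrim \cite{DP} associate to $f$ its {\em pictograph}, a tree of lamination diagrams labelled by the critical orbits. Write $\Top(\cD)$ for the number of topological conjugacy classes of basins $(f,X(f))$ whose pictograph is $\cD$. Our goal is a simpler proof of their main result.

\begin{theorem}[DeMarco--Pilgrim]\label{main}
Topologically conjugate basins have equivalent pictographs. For every pictograph $\cD$, the number $\Top(\cD)$ can be computed algorithmically from the discrete data of $\cD$.
\end{theorem}

We obtain the second statement in an explicit form. Call a diagram {\em split} if its labels do not all lie in one gap or on one equivalence class. Let $W$ be the set of split diagrams of $\cD$ strictly below the highest critical point. Let $P$ be the group of permutations of the $d-1$ critical points that preserve $\cD$, and let $N$ be the number of fundamental annuli.

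\begin{theorem}\label{formula}
If $W$ is empty, then $\Top(\cD)=1$. If $W$ is infinite, there are uncountably many classes with pictograph $\cD$. Otherwise,
\begin{equation}\label{count}
\Top(\cD)=\frac{1}{|P|\,Q^N}\sum_{\pi\in P}\ \nu(\pi)\prod_{v\in W/\langle\pi\rangle}d_v .
\end{equation}
Here $d_v$ is the local degree at $v$, the integer $Q$ is a common denominator of the rational linear forms $T_v$, $v\in W$, defined in \eqref{T}, and $\nu(\pi)$ is the number of solutions $t\in(\R/Q\Z)^N$ of the congruences \eqref{congruence}.
\end{theorem}

\noindent
In \S\ref{algorithm} we explain how each term is read from the discrete data.

\bigskip\noindent{\bf Motivation and context.}
The proof in \cite{DP} rebuilds a tree of local models from $\cD$, realizes its gluings by polynomials, and studies its profinite automorphism group and a bundle of gluing configurations. The count is then an induction over truncated basins. These are sorted by their symmetries through inclusion--exclusion, and a lattice of twist periods is computed for each. A closed formula is given in degree $3$, following Branner and Hubbard \cite{BH2}, Branner \cite{Br} and Harris \cite{Ha}; it is implemented in \cite{DS}. An algebraic interpretation of the general count is announced in \cite{DP}, but we know of no other proof of Theorem \ref{main}. For related classifications, see \cite{Ca} on the shift locus and \cite{KN} on non-Archimedean basins. Our comparisons with \cite{DP}, and our references to its numbering, are to the arXiv version.

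Three changes let us dispense with the constructions just listed. First, we record angles only at split diagrams. These have no label-preserving symmetries, and conjugacies extend automatically across all other diagrams, so the only symmetry group left is the finite group $P$. Second, we realize the possible angles by inserting Dehn twists into one polynomial. Third, we count fixed points instead of orbits, so we never need the symmetries or twist periods of an individual basin. Beyond basic properties of the escape-rate function, we use the measurable Riemann mapping theorem, compactness of normalized univalent maps, and Burnside's lemma. No result of \cite{DP} is used.

Several ideas are borrowed. The twist deformation comes from \cite{BH1, McS}. The rigidity of conjugacies along level curves in \S\ref{sec:invariance} is due to McMullen and Sullivan \cite{McS}; see also \cite[\S2]{Wa}. Split diagrams extend the marked levels of cubic polynomials to all degrees, and the forms $T_v$ are the sums of relative moduli used in \cite{Br, Ha, DP}. Lemma \ref{lifting} develops an observation about central gaps in the proof of \cite[Proposition 7.2]{DP}. From \cite{DP} we also take the plan of making finitely many choices at each height and dividing by twists, and the comparison of countable orbits with an uncountable fiber. Realization by a limit of polynomials appears in \cite{DM, DP}. Our surgery follows the general principle of \cite{Sh}, and composing a polynomial with a Dehn twist is familiar from Hubbard's twisted rabbit problem \cite{BN}.

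\bigskip\noindent{\bf Structure of the article.}
There are three parts.

\medskip\noindent{\bf Part I. Local structure.}
Section \ref{sec:diagrams} recalls the pictograph and determines when an isomorphism of diagrams lifts under the dynamics.

\medskip\noindent{\bf Part II. Topological conjugacy.}
We prove the invariance of the pictograph in Section \ref{sec:invariance} and carry out the surgery in Section \ref{sec:surgery}. In Section \ref{sec:angles} we show that the angles classify basins with a given pictograph.

\medskip\noindent{\bf Part III. Counting.}
Section \ref{sec:counting} completes the proofs of both theorems and gives two examples.

%%%%%%
\bigskip\bigskip
\begin{center}{\bf I. Local structure}\end{center}
\nopagebreak

\section{Diagrams and their lifts}\label{sec:diagrams}

In this section we attach a labelled diagram to each vertex $v$ of the tree of a polynomial. Denoting the image of $v$ by $Fv$ and its local degree by $d_v$, we prove:

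\begin{lemma}\label{lifting}
Let $v$ and $v^*$ be vertices for polynomials $g$ and $g^*$, carrying the same set of labels. Let $\beta$ be an isomorphism from the diagram of $Fv$ to that of $Fv^*$.
\begin{enumerate}
\item[(a)] If $d_v=1$, or if neither $v$ nor $v^*$ is split, then every lift of $\beta$ is an isomorphism from the diagram of $v$ to that of $v^*$.
\item[(b)] If $v$ is split, then any isomorphism from the diagram of $v$ to that of $v^*$ is a lift of $\beta$.
\end{enumerate}
\end{lemma}

\subsection{Leaves and annuli}
We begin with the standard decomposition of the basin; see \cite{BH2, DM}. The escape rate $G=G_f=\lim d^{-k}\log^+|f^k|$ is harmonic on $X(f)$ and satisfies $G\circ f=d\,G$. List the numbers $d^kG(c)$, for $k\in\Z$ and $c$ an escaping critical point, as a decreasing sequence $(H_n)_{n\in\Z}$ with $H_0=\max_c G(c)$. There is an integer $N\geq1$ such that $H_{n-N}=d\,H_n$ for all $n$.

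The components $L_v$ of $\{G=H_n\}$ are called {\em leaves}, and they are indexed by the {\em vertices} $v$ of {\em row} $n$. A leaf is a finite graph. Its bounded complementary components, the {\em gaps}, are Jordan domains, and each edge separates a gap from the unbounded component. Each gap contains exactly one leaf of the next row, which makes the vertices into a tree. We write $\Omega_v$ for the gap of row $n-1$ containing $L_v$, and $A_v$ for the open annulus between $\partial\Omega_v$ and $L_v$. The leaves and annuli partition $X(f)$, and the critical orbits avoid the annuli.

For $j\geq0$, row $-j$ has a single vertex $v_j$. On $\{G>H_0\}$, the B\"ottcher coordinate conjugates $f$ to $z^d$. The annuli $A_{v_0},\dots,A_{v_{N-1}}$ are called {\em fundamental}.

The polynomial sends $L_v$ to a leaf $L_{Fv}$ lying $N$ rows higher. The map $f:\Omega_v\to\Omega_{Fv}$ is proper, and its degree $d_v$ is one more than the number of critical points in $\Omega_v$, counted with multiplicity.

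In the metric $|2\,\partial G|$, each $A_v$ is a flat cylinder. Give it coordinates $(x,y)\in\R/\Z\times(0,1)$, where $y$ is an increasing affine function of $G$, and $x$ is counterclockwise arclength divided by the circumference, constant along gradient lines. Then $f:A_v\to A_{Fv}$ takes the form
$$(x,y)\mapsto(d_vx+\mathrm{const},\,y).$$
Complete $A_v$ by a lower circle $C_v$ at $y=0$ and an upper circle $B_v$ at $y=1$, both of length $1$. Isometries of circles will always preserve orientation. If $\psi$ is one and $s\in\R$, then $\psi+s$ denotes $\psi$ followed by the rotation through $s$.

\subsection{The pictograph}
The natural map $C_v\to L_v$ identifies finitely many points. Its fibers are the classes of a {\em lamination} on $C_v$. A {\em cell} of $v$ is a point or a gap of $L_v$. If we draw $C_v$ as the boundary of a round disk, the cells correspond to the Euclidean convex hulls of the classes and to the regions between these hulls. They are thus represented by disjoint convex sets.

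Index the critical points, with multiplicity, as $c_1,\dots,c_{d-1}$. A cell containing $f^k(c_i)$, $k\geq0$, receives the {\em label} $k_i$. The labelled lamination is the {\em diagram} of $v$. Observe that the labels of $v$ are exactly those of the gap $\Omega_v$ in the diagram above it, and that $d_v-1$ is the number of labels $0_i$ among them.

An {\em isomorphism} of diagrams is an isometry $C_v\to C_{v^*}$ preserving the lamination and each label. It induces a homeomorphism of the leaves, and isometries between the circles $B_u$ that bound corresponding gaps. In Lemma \ref{lifting}, a {\em lift} of $\beta$ is an isometry $\psi:C_v\to C_{v^*}$ with $g^*\psi=\beta g$. There are $d_v$ lifts, and they differ by multiples of $1/d_v$.

The {\em pictograph} \cite[\S7.1]{DP} is the subtree of vertices at or below $v_N$ with $d_v>1$, together with their diagrams. Two pictographs are {\em isomorphic} if there is an isomorphism of these rooted trees under which corresponding diagrams are isomorphic. They are {\em equivalent} if they become isomorphic after the critical points are reindexed.

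\subsection{Split vertices}\label{split}
A vertex is {\em split} if its labels occupy at least two cells. A nonempty convex set invariant under a nontrivial rotation contains the center of the disk, so such a rotation cannot fix two cells. Hence {\em there is at most one isomorphism between two split diagrams}.

The vertices $v_1,\dots,v_N$ are split, since each has a labelled point and a labelled gap. The vertex $v_0$ is split unless all the critical points coincide.

\subsection{Proof of Lemma \ref{lifting}}
Put $w=Fv$ and $w^*=Fv^*$, and restrict $g$ and $g^*$ to $\Omega_v$ and $\Omega_{v^*}$. The restrictions have the same degree $d_v$.

We first make an observation. Suppose that all critical values of $g$ lie in one cell $Z$ of $w$. Choose a point or a closed Jordan disk $Y\subset Z$ containing them. Then $g$ is an unbranched covering over the annulus $\Omega_w\setminus Y$. This covering is connected, because $g^{-1}(A_w)=A_v$ is. So $\Omega_v\setminus g^{-1}(Y)$ is an annulus, and $g^{-1}(Y)$ is connected. It follows that {\em exactly one cell of $v$ maps to $Z$.}

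(a) If $d_v=1$, then $g$ and $g^*$ identify the laminations of $v$ and $v^*$ with those of $w$ and $w^*$. The position of a label $k_i$ is determined by that of $(k+1)_i$, and the claim follows.

Suppose that $d_v>1$ and that neither vertex is split. Let $Z$ and $Z^*$ be the images of their labelled cells. Then $\beta(Z)=Z^*$, since $\beta$ preserves labels. Extend $\beta$ to a homeomorphism $\Omega_w\to\Omega_{w^*}$, by a translation in $x$ on $A_w$ and arbitrarily inside the gaps. Choose $Y\subset Z$ as above, large enough that $\beta(Y)$ contains the critical values of $g^*$. An annulus has only one connected covering of each degree, so $\beta$ lifts in $d_v$ ways to a homeomorphism
$$\Omega_v\setminus g^{-1}(Y)\longrightarrow\Omega_{v^*}\setminus (g^*)^{-1}(\beta(Y)).$$
If $Y$ is a point, these maps extend across the puncture. Each sends $L_v$ to $L_{v^*}$, and matches the unique cell over $Z$ with the unique cell over $Z^*$. They therefore induce isomorphisms of diagrams, and these are all the lifts of $\beta$.

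(b) Let $\psi$ be an isomorphism. The maps $g^*\psi$ and $\beta g$ from $C_v$ to $C_{w^*}$ are affine of the same degree, so $g^*\psi=r\beta g$ for a rotation $r$. Both maps send classes onto classes and gaps onto gaps. Thus $r$ preserves the lamination of $w^*$, and it fixes $\beta g(E)$ for every labelled cell $E$ of $v$. The cells $g(E)$ cannot all coincide: their common value would contain all the critical values, and by the observation $v$ would not be split. So $r$ fixes two cells, and $r=\id$. \qed

%%%%%%
\bigskip\bigskip
\begin{center}{\bf II. Topological conjugacy}\end{center}
\nopagebreak

\section{Invariance of the pictograph}\label{sec:invariance}

Call a homeomorphism $h$ between basins {\em horizontal} if it sends each leaf and each annulus to one in the same row, and has on each $A_u$ the form
$$(x,y)\mapsto(x+a_u(y),\,\eta_u(y)),$$
where $a_u:[0,1]\to\R$ is continuous and $\eta_u$ is an increasing homeomorphism of $[0,1]$. Such a map induces isometries $h_u:C_u\to C_{hu}$ preserving the laminations. Its {\em shear} on $A_u$ is the real number $s_u=a_u(1)-a_u(0)$. In this section we prove:

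\begin{prop}\label{invariance}
A topological conjugacy $h:X(g)\to X(g^*)$ is horizontal, and its shears satisfy
\begin{equation}\label{shear}
s_{Fu}=d_us_u\quad\text{for all }u.
\end{equation}
There is a permutation $\pi$ such that every $h_u$ carries the labels $k_i$ to the labels $k_{\pi(i)}$. In particular, the pictographs of $g$ and $g^*$ are equivalent.
\end{prop}

\subsection{Twist parameters}\label{parameters}
A solution of \eqref{shear} is determined by its values $t=(t_1,\dots,t_N)$ at $v_0,\dots,v_{N-1}$, and every $t\in\R^N$ occurs. Explicitly, if $F^ku=v_{j-1}$ with $k\geq0$ and $1\leq j\leq N$, then
$$s_u(t)=\frac{t_j}{d_u\,d_{Fu}\cdots d_{F^{k-1}u}}.$$
For $v$ at or below $v_N$, let $[v,v_N)$ be the set of vertices on the path from $v$ to $v_N$, with $v_N$ omitted. The total shear along this path is the rational linear form
\begin{equation}\label{T}
T_v(t)=\sum_{u\in[v,v_N)}s_u(t).
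\end{equation}
For example, $T_{v_j}(t)=t_{j+1}+\dots+t_N$.

When $v$ belongs to the pictograph, $T_v$ can be read from the labels. Indeed, if $u$ lies in row $n$ and carries $0_i$, then $F^ku$ is the vertex of row $n-kN$ that carries $k_i$. If the pictograph has such a vertex, its labels give its degree. If not, the degree is $1$.

\subsection{Proof of Proposition \ref{invariance}}
For $z\in X(g)$, let $O(z)=\bigcup_k g^{-k}(g^k(z))$. If $G(z)>H_0$, the B\"ottcher coordinate shows that the closure of $O(z)$ is the level set of $G$ through $z$. The same then holds for every $z$, because $O(z)=g^{-k}(O(g^k(z)))$ and $g^k$ is open. So $h$ sends level sets onto level sets. The induced homeomorphism of the heights $(0,\infty)$ commutes with multiplication by $d$, and is therefore increasing. Since $h$ preserves local degrees, it matches the escaping critical points, and so it preserves leaves, annuli and rows.

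On a level circle above $H_0$, the map $h$ preserves cyclic order and sends the fibers of $g^k$ to those of $(g^*)^k$. It thus commutes with rotation by $d^{-k}$ for every $k$, so it is an isometry. On a level circle in any other annulus, $h$ is a lift of such an isometry under affine coverings of equal degree, so it is again an isometry in the coordinate $x$. This gives the required form on the open annuli. The function $a_u$ extends continuously to $0$ and $1$, by the continuity of $h$ at a nonsingular point of each boundary leaf. The conjugacy equation says that $a_{Fu}-d_ua_u$ is constant modulo $1$. It is therefore constant, which gives \eqref{shear}.

For escaping critical points, choose $\pi$ so that $h(c_i)=c^*_{\pi(i)}$; their labels are then respected. A nonescaping critical point lies in $\bigcap_n\Omega_{u_n}$ for a unique infinite descending path $(u_n)$. The number of critical points belonging to such a path is $\lim_n(d_{u_n}-1)$, which $h$ preserves. We may therefore complete $\pi$ by matching the critical points of corresponding paths. If $c_i$ belongs to $(u_n)$, then $g^k(c_i)$ belongs to $(F^ku_n)$, and this path determines the gaps labelled $k_i$. As $h$ commutes with $F$, these labels are respected too. \qed

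%%%%%%
\section{Surgery in the annuli}\label{sec:surgery}

In this section we construct polynomials with prescribed shears. Equation \eqref{shear} is allowed to fail by an integer in finitely many places.

\begin{lemma}\label{surgery}
Let $g$ be a polynomial, and let $(s_u)$ be real numbers indexed by its vertices. Suppose that the numbers $e_u=d_us_u-s_{Fu}$ are integers, all but finitely many of them zero. Then there are a polynomial $g^*$ and a homeomorphism $\phi$ of $\C$ such that
\begin{enumerate}
\item $G_{g^*}\circ\phi=G_g$, and $\phi:X(g)\to X(g^*)$ is horizontal with shears $s_u$;
\item $\phi(g^k(c_i))=(g^*)^k(c_i^*)$ for all $k$ and $i$, so $\phi$ induces an isomorphism of pictographs.
\end{enumerate}
If every $e_u$ vanishes, then $\phi$ is a conjugacy. If $s_u=0$ in all rows $\leq n$, then $\phi$ is a conformal conjugacy on $\{G_g>H_n\}$.
\end{lemma}

\begin{proof}
Define $\hat g$ on $A_u$ to be $g$ followed by the map $(x,y)\mapsto(x+e_uy,y)$ of $A_{Fu}$, and put $\hat g=g$ off the annuli. Since $e_u$ is an integer, the inserted map is a power of a Dehn twist and is the identity on the boundary. So $\hat g$ is a quasiregular branched covering of degree $d$, with the same critical points, multiplicities and critical orbits as $g$.

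Let $\ell_u$ be the circumference of $A_u$. Give $A_u$ the complex structure with local coordinate
$$\zeta=G_g+i\,\ell_u\,(x+s_uy),$$
and keep the standard structure elsewhere. In these coordinates $\hat g$ is $\zeta\mapsto d\cdot\zeta+\mathrm{const}$. Near the filled Julia set it equals $g$. Hence $\hat g$ preserves the new structure almost everywhere. The dilatation of this structure is constant on each annulus, and is the same on $A_u$ and $A_{Fu}$ whenever $e_u=0$. It therefore takes only finitely many values. By the measurable Riemann mapping theorem \cite{AB}, a quasiconformal homeomorphism $\phi$ of $\C$ carries the new structure to the standard one. Then $g^*=\phi\hat g\phi^{-1}$ is a polynomial of degree $d$, with critical points $c_i^*=\phi(c_i)$.

Near a nonsingular point of a leaf, the coordinates $\zeta$ on the two sides fit together after a constant is added, because both measure the original arclength along the leaf. So $G_g\circ\phi^{-1}$ is harmonic on $X(g^*)$ off a discrete set, and by continuity on all of $X(g^*)$. It tends to infinity at infinity, where its conjugate has period $2\pi$, so it is $\log|z|+O(1)$ there. It is multiplied by $d$ under $g^*$, and hence equals $G_{g^*}$. Thus $(x+s_uy,y)$ are the cylinder coordinates for $g^*$. This proves (1), and the other assertions follow from the construction.
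\end{proof}

%%%%%%
\section{Angles at the split vertices}\label{sec:angles}

Fix a pictograph $\cD$ in which $v_0$ is split; the remaining case is treated in \S\ref{unicritical}. Its split vertices form the set $S=\{v_0,\dots,v_N\}\cup W$. Let $\cY$ be the set of polynomials, with indexed critical points, whose pictograph is isomorphic to $\cD$.

In this section we attach to each $g\in\cY$ a list of angles $\theta(g)=(\theta_v(g))_{v\in S}$. Let $\Theta$ be the set of lists that occur, and let $\Theta_n$ be the set of their restrictions to rows $\leq n$. We define an action of $P\times\R^N$ on $\Theta$ and prove:

\begin{theorem}\label{classification}
\begin{enumerate}
\item[(a)] For $n\geq1$, the extensions to $\Theta_n$ of any element of $\Theta_{n-1}$ form a product $\prod E_v$ over the vertices $v\in W$ in row $n$. Each $E_v$ consists of $d_v$ equally spaced angles.
\item[(b)] Two polynomials in $\cY$ have topologically conjugate basins if and only if their lists of angles lie in the same orbit of $P\times\R^N$.
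\end{enumerate}
\end{theorem}

\subsection{The angles}
Let $u$ be a vertex immediately below $v$. Collapsing the arcs of $C_v$ that do not border the gap $\Omega_u$ gives a monotone map $q:C_v\to B_u$ of degree one. We replace it by the isometry with the same mean displacement,
$$\kappa_u(x)=x+\int_0^1(\tilde q(\xi)-\xi)\,d\xi \pmod 1,$$
where $\tilde q$ is a lift of $q$ to $\R$. The map $\kappa_u:C_v\to B_u$ does not depend on the lift or on the origins of the two circles. So it commutes with any isometry of laminations.

Follow $\kappa_u$ by the isometry $B_u\to C_u$ along gradient lines. Composing these steps down the tree gives a canonical isometry
$$\theta_v(g):C_{v_N}\to C_v$$
for each $v$ at or below $v_N$. If $h:X(g)\to X(g^*)$ is horizontal, it commutes with the maps $\kappa_u$, and its failure to commute with $B_u\to C_u$ is its shear. Therefore
\begin{equation}\label{transport}
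\theta_{hv}(g^*)=h_v\circ\theta_v(g)\circ h_{v_N}^{-1}+\sum_{u\in[v,v_N)}s_u .
\end{equation}
For this identity, $h$ need only be defined on the annuli and leaves strictly above $L_v$.

Now let $g\in\cY$. A vertex of a pictograph is determined by its row and any one of its labels, so the tree of the pictograph of $g$ is identified with that of $\cD$ in only one way. By \S\ref{split}, the same is true of the circle $C_v$ for each $v\in S$. We make these identifications from now on. The {\em angle} $\theta_v(g)$, $v\in S$, is then a point of a circle that does not depend on $g$: the circle of isometries $C_{v_N}\to C_v$ in $\cD$.

\subsection{The action}\label{action}
The group $P$ consists of the permutations $\pi$ for which replacing each label $k_i$ by $k_{\pi(i)}$ turns $\cD$ into an isomorphic pictograph. Such a $\pi$ acts on the vertices of $\cD$, preserving rows, degrees, the set $S$ and, by \S\ref{parameters}, the forms $T_v$. For $v\in S$ there is a unique isometry of laminations $\pi_v:C_v\to C_{\pi v}$ carrying each $k_i$ to $k_{\pi(i)}$. By uniqueness, these isometries respect composition in $P$. So
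\begin{equation}\label{act}
\big((\pi,t)\cdot\theta\big)_{\pi v}=\pi_v\circ\theta_v\circ\pi_{v_N}^{-1}+T_v(t)
\end{equation}
defines an action of $P\times\R^N$ on lists of angles.

The list $(\pi,0)\cdot\theta(g)$ is realized by reindexing the critical points of $g$. By \eqref{transport}, the list $(\id,t)\cdot\theta(g)$ is realized by applying Lemma \ref{surgery} with the shears $s_u(t)$. Thus $\Theta$ is invariant, and {\em every list in the orbit of $\theta(g)$ belongs to a polynomial conjugate to $g$.}

\subsection{Building a conjugacy}\label{building}
Let $g,g^*\in\cY$, and suppose that their angles agree in rows $\leq n$, where $n\geq0$. We construct a conjugacy
$$h:\{G_g\geq H_n(g)\}\longrightarrow\{G_{g^*}\geq H_n(g^*)\}$$
that has the form $(x,y)\mapsto(x+\mathrm{const},y)$ on each annulus and induces isomorphisms of all diagrams in rows $-N,\dots,n$, including those outside the pictograph. Each stage will extend the one before.

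For $n=0$, start with the identity on $C_{v_N}$ and extend it along gradient lines over $\{G_g>H_0\}$, preserving rows and the coordinate $y$. By \eqref{transport} and the equality of angles, $h_{v_j}$ is the identity for $0\leq j\leq N$. In particular $h$ extends to $L_{v_0}$. Lemma \ref{lifting}(b) gives $g^*h=hg$ on $C_{v_0}$, and this equation propagates along gradient lines to all of $\{G_g\geq H_0\}$.

Suppose that $h$ has been built through row $n-1$, and let $v$ be a vertex of $g$ in row $n$. The isomorphisms of row $n-1$ match the gap $\Omega_v$ with a gap $\Omega_{v^*}$. Then $v\mapsto v^*$ is a bijection of the $n$-th rows, and $v$ and $v^*$ carry the same labels. Extend $h$ from $B_v$ over $A_v$ along gradient lines, preserving $y$. The equation $g^*h=hg$ holds on $B_v$, so it holds on $A_v$. Hence $h_v:C_v\to C_{v^*}$ is a lift of the isomorphism $h_{Fv}$.

If $d_v>1$, then $v$ and $v^*$ are the same vertex of $\cD$, so both are split or neither is. Lemma \ref{lifting}(a) now shows that $h_v$ is an isomorphism whenever $v\notin W$. If $v\in W$, then the identity of $C_v$ is also a lift of $h_{Fv}$, by Lemma \ref{lifting}(b). So $h_v$ is a rotation by a multiple of $1/d_v$, and by \eqref{transport} its angle is
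\begin{equation}\label{obstruction}
\theta_v(g^*)-\theta_v(g)\in\tfrac{1}{d_v}\Z/\Z .
\end{equation}
Up to this point we have used only the agreement of angles in rows $\leq n-1$. If they also agree in row $n$, then $h_v$ is the identity for each $v\in W$ in that row. Every $h_v$ in row $n$ is then an isomorphism, so $h$ extends homeomorphically to the leaves of that row. This completes the induction.

\subsection{Proof of Theorem \ref{classification}}
(a) Let $g$ realize the given element of $\Theta_{n-1}$, and put $E_v=\theta_v(g)+\frac1{d_v}\Z$. By \eqref{obstruction}, every extension lies in $\prod E_v$. Conversely, set $s_u=0$ in rows $<n$, choose $s_u\in\frac1{d_u}\Z$ freely in row $n$, and set $s_u=s_{Fu}/d_u$ in rows $>n$. Lemma \ref{surgery} applies and gives $g^*\in\cY$. By \eqref{transport}, its angles agree with those of $g$ in rows $<n$, and equal $\theta_v(g)+s_v$ in row $n$.

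(b) If the basins are conjugate, then Proposition \ref{invariance} and \eqref{transport} give $\theta(g^*)=(\pi,t)\cdot\theta(g)$ for some $(\pi,t)\in P\times\R^N$. For the converse we may assume, by \S\ref{action}, that $\theta(g)=\theta(g^*)$. The construction of \S\ref{building} then continues through all rows and gives a conjugacy $X(g)\to X(g^*)$. \qed

\subsection{A single critical point}\label{unicritical}
If $v_0$ is not split, then all the critical points coincide, $N=1$, and every vertex below $v_0$ has degree $1$. Let $g$ and $g^*$ have this pictograph. Take the isomorphism $\beta$ between their diagrams at $v_1$, and a lift $\psi$ of $\beta$. By Lemma \ref{lifting}(a), $\psi$ is an isomorphism at $v_0$. Applying Lemma \ref{surgery} with shears $s_u(t)$ for a suitable $t$, replace $g$ by a conjugate polynomial for which the extension of $\beta$ along gradient lines induces $\psi$ on $C_{v_0}$. This starts the induction of \S\ref{building}, which continues through all rows because the remaining degrees are $1$. Hence $\Top(\cD)=1$.

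%%%%%%
\bigskip\bigskip
\begin{center}{\bf III. Counting}\end{center}
\nopagebreak

\section{The count in all degrees}\label{sec:counting}

In this section we prove Theorems \ref{formula} and \ref{main}. By \S\ref{unicritical}, we may assume that $v_0$ is split. For infinite $W$ we need one more fact.

\begin{lemma}\label{limit}
A list of angles whose restriction to rows $\leq n$ lies in $\Theta_n$ for every $n\geq 0$ belongs to $\Theta$.
\end{lemma}

\begin{proof}
Let $g_0\in\cY$ realize the list in rows $\leq0$. The surgery in the proof of Theorem \ref{classification}(a) gives successive polynomials $g_n\in\cY$ realizing it in rows $\leq n$, all with the same heights $H_k$. For $m>n$, the composition $\phi_{n,m}$ of the maps from Lemma \ref{surgery} carries the critical orbits of $g_n$ to those of $g_m$. It is a conformal conjugacy on $U_n=\{G_{g_n}>H_n\}$. Normalize each surgery by an affine map, so that $\phi_{n,m}(z)=z+O(1/z)$ at infinity.

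Univalent maps on $U_n$ with this normalization form a compact family. So, along a diagonal subsequence of $m$, the maps $\phi_{n,m}$ converge to a univalent map $\Phi_n$ on $U_n$ for every $n$. The $g_m$ have a common leading coefficient, and the relation $g_m\phi_{0,m}=\phi_{0,m}g_0$ bounds them uniformly on a large disk. We may thus also assume that they converge, together with their indexed critical points, to a polynomial $g$ of degree $d$. Then $g\Phi_n=\Phi_ng_n$, and hence $G_g\circ\Phi_n=G_{g_n}$. It follows that $\Phi_n$ maps $U_n$ properly into the connected set $\{G_g>H_n\}$, and so onto it.

Each point of a critical orbit of $g$ is the limit of $\phi_{n,m}(z)$, where $z$ is the corresponding point for $g_n$. If $z\in U_n$, the limit is $\Phi_n(z)$. Otherwise $z$ is enclosed by level curves $\gamma\subset U_n$ of height arbitrarily close to $H_n$, and the limit lies in the closed disks bounded by the curves $\Phi_n(\gamma)$. As $n$ is arbitrary, $g$ has the same critical heights as $g_0$. Moreover, $\Phi_n$ induces isomorphisms of all diagrams in rows $<n$, with zero shears. So $g\in\cY$, and by \eqref{transport} it has the prescribed angles.
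\end{proof}

\subsection{The congruences}
For $\pi\in P$ and $v\in S$, let $m=m_\pi(v)$ be the period of $v$ under $\pi$. The isometry $(\pi^m)_v$ is a rotation of $C_v$. Its angle $\rho_\pi(v)$ is rational, since $\pi$ has finite order. By \eqref{act}, the element $(\pi,t)^m$ acts on the coordinate $\theta_v$ by a translation, and this translation is trivial exactly when
\begin{equation}\label{congruence}
\rho_\pi(v)+m_\pi(v)\big(T_v(t)-\rho_\pi(v_N)\big)\equiv0\pmod 1 .
\end{equation}
At $v_N$ the condition is vacuous. Since $T_{v_j}(t)=t_{j+1}+\dots+t_N$, the conditions at $v_0,\dots,v_{N-1}$ are together equivalent to
\begin{equation}\label{top}
t_j\equiv\rho_\pi(v_j)-\rho_\pi(v_{j-1})\pmod 1,\qquad 1\leq j\leq N.
\end{equation}

When $W$ is finite, fix a positive integer $Q$ such that $QT_v$ has integer coefficients for all $v\in W$. We define $\nu(\pi)$ to be the number of $t\in(\R/Q\Z)^N$ that satisfy \eqref{congruence} for every $v\in S$.

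\subsection{Proof of Theorem \ref{formula}}
By Theorem \ref{classification}(b), we must count the orbits of $P\times\R^N$ on $\Theta$. The formula for $T_{v_j}$ shows that $\R^N$ acts transitively on $\Theta_0$. Fix $b\in\Theta_0$, and let $\Theta(b)$ be the set of lists in $\Theta$ that extend $b$. Then $\Top(\cD)$ is the number of orbits on $\Theta(b)$ of the stabilizer of $b$. This stabilizer is the countable group
$$\Gamma=\{(\pi,t)\in P\times\R^N:\ \eqref{top}\text{ holds}\}.$$

If $W$ is empty, then $\Theta(b)$ is a point. If $W$ is infinite, then $\Theta(b)$ is uncountable by Theorem \ref{classification}(a) and Lemma \ref{limit}, since $d_v\geq2$ on $W$. In this case there are uncountably many orbits.

Suppose that $W$ is finite. Then $\Theta(b)$ is finite, and $\Gamma$ acts through the group $\Gamma/Q\Z^N$, of order $|P|\,Q^N$. By Burnside's lemma, the number of orbits is the average number of fixed points of an element $(\pi,t)$ of this group.

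We find these fixed points row by row. Given a fixed element of $\Theta_{n-1}$, the map $(\pi,t)$ permutes its set of extensions $\prod E_v$, carrying the factor $E_v$ to the factor $E_{\pi v}$. A fixed extension is specified by choosing, for one vertex $v$ in each cycle of $\pi$, a point of $E_v$ fixed by $(\pi,t)^{m_\pi(v)}$. This power acts on $E_v$ by a translation. It fixes all $d_v$ points if \eqref{congruence} holds at $v$, and none otherwise.

Therefore $(\pi,t)$ has $\prod_{v\in W/\langle\pi\rangle}d_v$ fixed points in $\Theta(b)$ if \eqref{congruence} holds throughout $S$, and none otherwise. Averaging gives \eqref{count}. \qed

\subsection{Proof of Theorem \ref{main}}\label{algorithm}
The invariance of the pictograph is Proposition \ref{invariance}. The count uses the following discrete data of $\cD$:
\begin{itemize}
\item the underlying tree, with the labels at each vertex grouped by cell;
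\item the finite symmetry group $P$, with its rational rotation numbers $\rho_\pi(v)$.
\end{itemize}
These take the place of the first-return map and the automorphism group that form the input in \cite[Theorem 11.1]{DP}. They determine $N$, $W$, the degrees and the action of $P$ on vertices, and by \S\ref{parameters} they determine the forms $T_v$. If $W$ is finite and nonempty, list for each $\pi\in P$ the $Q^N$ rational solutions of \eqref{top} modulo $Q$, and test \eqref{congruence} at each $v\in W$. This finite computation gives $\nu(\pi)$, and \eqref{count} gives $\Top(\cD)$.

An infinite pictograph is an infinite input, and the computation is then inductive in the same sense as in \cite[\S11.6]{DP}. One produces a nondecreasing sequence of integers, row by row; here it is the number of vertices of $W$ in rows $\leq n$. If the sequence is unbounded, then $\Top(\cD)=\infty$. Otherwise, the finite computation gives $\Top(\cD)$ from the row at which the sequence becomes constant. \qed

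\subsection{Example: degree 3}
Consider a cubic pictograph with $N=1$ and distinct critical heights. Then $P$ is trivial, and $d_v=2$ on $W$. We have $T_v(t)=(1+r_v)\,t$, where $r_v$ is the sum of the relative moduli of the annuli between $v_0$ and $v$. Take $Q$ to be the least common denominator of the $r_v$. The congruences say that $t$ and all the $r_vt$ are integers, so $\nu(\id)=1$. For finite $W$ we obtain
$$\Top(\cD)=2^{|W|}/Q,$$
in agreement with \cite[Theorem 9.1]{DP}.

\subsection{Example: degree 5 with symmetry}
Suppose that $d=5$, $N=1$, and $W$ consists of two vertices of degree $2$ in row $1$. Suppose that $P=\{\id,\pi\}$, where $\pi$ exchanges these vertices and rotates $C_{v_0}$ and $C_{v_1}$ by $1/2$. Then $T_v(t)=3t/2$ on $W$, we may take $Q=2$, and \eqref{top} leaves the candidates $t=0,1$. For the identity, \eqref{congruence} reads $3t/2\equiv0$, so $\nu(\id)=1$. For $\pi$ it reads $3t-1\equiv0$, so $\nu(\pi)=2$. Thus
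$$\Top(\cD)=\frac{1\cdot4+2\cdot2}{2\cdot2}=2.$$
Compare \cite[\S11.8]{DP}, where two classes are found by treating the symmetric and asymmetric basins separately.

\begin{thebibliography}{BH2}

\bibitem[AB]{AB} L. Ahlfors and L. Bers. Riemann's mapping theorem for variable metrics. {\em Ann. of Math.} {\bf 72} (1960), 385--404.

\bibitem[BN]{BN} L. Bartholdi and V. Nekrashevych. Thurston equivalence of topological polynomials. {\em Acta Math.} {\bf 197} (2006), 1--51.

\bibitem[Br]{Br} B. Branner. Cubic polynomials: turning around the connectedness locus. In {\em Topological Methods in Modern Mathematics}, Publish or Perish, 1993, 391--427.

\bibitem[BH1]{BH1} B. Branner and J. H. Hubbard. The iteration of cubic polynomials. I. The global topology of parameter space. {\em Acta Math.} {\bf 160} (1988), 143--206.

\bibitem[BH2]{BH2} B. Branner and J. H. Hubbard. The iteration of cubic polynomials. II. Patterns and parapatterns. {\em Acta Math.} {\bf 169} (1992), 229--325.

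\bibitem[Ca]{Ca} D. Calegari. Sausages and butcher paper. arXiv:2105.11265.

\bibitem[DM]{DM} L. DeMarco and C. McMullen. Trees and the dynamics of polynomials. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 41} (2008), 337--383.

\bibitem[DP]{DP} L. DeMarco and K. Pilgrim. The classification of polynomial basins of infinity. arXiv:1107.1091 (2011); {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 50} (2017), 799--877.

\bibitem[DS]{DS} L. DeMarco and A. Schiff. Enumerating the basins of infinity of cubic polynomials. arXiv:0908.1782.

\bibitem[Ha]{Ha} D. Harris. Turning curves for critically recurrent cubic polynomials. {\em Nonlinearity} {\bf 12} (1999), 411--418.

\bibitem[KN]{KN} J. Kiwi and H. Nie. The basin of infinity of tame polynomials. arXiv:2208.14900.

\bibitem[McS]{McS} C. McMullen and D. Sullivan. Quasiconformal homeomorphisms and dynamics. III. The Teichm\"uller space of a holomorphic dynamical system. {\em Adv. Math.} {\bf 135} (1998), 351--395.

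\bibitem[Sh]{Sh} M. Shishikura. On the quasiconformal surgery of rational functions. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 20} (1987), 1--29.

\bibitem[Wa]{Wa} X. Wang. Conjugacy between polynomial basins. arXiv:1301.0921.

\end{thebibliography}

\end{document}
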